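\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the mixed Tate property\\ for the classical groups and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sella's theorem that the classifying spaces of the split classical groups and of $G_2$ are mixed Tate, including his criterion for the non-split forms of $SO(2n)$. For $G_2$, we sort the planes in the seven-dimensional representation by the rank of the norm form, which reduces the problem to $GL(2)$ and $SO(4)$. For $SO(2n)$, one coefficient of the restriction to a maximal torus detects the failure of the K\"unneth property, for every coefficient ring at once.
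\end{abstract}

\section{Introduction}

This paper concerns the K\"unneth formula for Chow groups of classifying spaces.

For an affine group scheme $G$ over a field $k$, Totaro \cite{T99} defined the Chow groups of $BG$ using quotients of large open subsets of representations. He later attached to $BG$ a compactly supported motive \cite{T16}. When this motive is mixed Tate, the Chow groups of $BG\times Y$ obey the K\"unneth formula for all $Y$. Totaro showed that some finite groups have this property and others do not. For reductive groups, Sella \cite{Sella} obtained the following result.

\begin{maintheorem}
Let $k$ be a field. Take coefficients in any nonzero commutative ring $R$ in which the exponential characteristic of $k$ is invertible.
\begin{enumerate}
\item[i)] $BG$ is mixed Tate if $G$ is $GL(n)$, $SL(n)$, $Sp(2n)$, the split group $G_2$, or $SO(q)$ for a nondegenerate quadratic form $q$ of odd dimension.
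\item[ii)] If $\operatorname{char}k\ne2$, then $BO(q)$ is mixed Tate for every nondegenerate $q$.
\item[iii)] Let $\operatorname{char}k\ne2$ and let $q$ be nondegenerate of dimension $2n>0$. If $(-1)^n\det q$ is a square in $k$, then $BSO(q)$ is mixed Tate. Otherwise $BSO(q)$ fails even the weak Chow K\"unneth property.
\end{enumerate}
\end{maintheorem}

Sella works with the varieties $GL(n)/G$. For orthogonal groups he uses the Borel orbits on $GL(n)/O(n)$ \cite{RS}, and he extends Field's computation \cite{Field} of the Chow groups of $GL(2n)/SO(2n)$ to non-split forms. For $G_2$ he uses the classification of alternating $3$-forms in seven variables \cite{CH} and examines eight degenerate stabilizers in turn. To remove direct factors such as $\mu_2$ and $\mu_3$, he uses a functorial version of Totaro's motive, which he constructs in a model category.

The other closely related work computes the class of $BG$ in the Grothendieck ring of stacks. Talpo and Vistoli \cite{TV} treat orthogonal groups by a stratification of the standard representation due to Molina Rojas and Vistoli \cite{MV}. Our induction for these groups is a projectivized form of theirs; projectivized representations are used similarly by Bergh \cite{Bergh}. Pirisi and Talpo \cite{PT} treat $G_2$ when $\operatorname{char}k\neq2$ and $\sqrt{-1}\in k$. They stratify the vectors of the seven-dimensional representation. This leads to $SL(3)\rtimes\mu_2$, and then to further stratifications for that group and its subgroups.

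There are two main simplifications here. The first is to use planes instead of vectors for $G_2$. A degenerate plane has an isotropic line in its radical, which reduces the group to $GL(2)$. A nondegenerate plane generates a quaternion algebra, which reduces the group to $SO(4)$. Both facts are classical, and both groups are already covered by the theorem. The second is to prove the negative half of iii) from the sign by which the Galois group acts on the Euler class, with no need to compute the Chow groups of $BSO(q)$ or $GL(2n)/SO(q)$.

Beyond standard facts about motives of schemes, the only tool for proving that a stack is mixed Tate is Totaro's theorem on $GL(n)$-bundles, which is also Sella's starting point. No result of \cite{Sella} is used. Its separate results on functoriality and on quotients by unipotent groups are not reproved.

\section{The Mixed Tate Property}

Fix $k$ and $R$ as in the theorem. Groups are affine group schemes of finite type over $k$, and stabilizers are scheme-theoretic. Transitivity refers to $\bar k$-points. We write $\PP(V)$ for the space of lines in $V$.

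\subsection{Background}

A motive in $DM(k;R)$ is \emph{mixed Tate} if it lies in the localizing subcategory generated by the $R(j)$, $j\in\ZZ$. This subcategory is closed under Tate twists and direct summands. We use the following standard properties of compactly supported motives of separated schemes of finite type; see \cite{Voe} and \cite[Section 5]{T16}.
\begin{itemize}
\item A closed subscheme $Z\subset X$ gives an exact triangle $M^c(Z)\to M^c(X)\to M^c(X-Z)$.
\item If $Y\to X$ is an \emph{affine bundle} of rank $r$, meaning a torsor under a vector bundle of rank $r$, then $M^c(Y)\cong M^c(X)(r)[2r]$.
\item $M^c(X\times Y)\cong M^c(X)\otimes M^c(Y)$, and the motive of a Grassmannian is a finite direct sum of motives $R(j)[2j]$.
\item If $f\colon Y\to X$ is finite and flat of degree $d$, then $f_*f^*=d$ on $M^c(X)$. This holds already on the cycles that define $M^c(X)$.
\end{itemize}

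A \emph{quotient stack} is a stack $X=[Y/G]$, where $Y$ is quasi-projective with a $G$-equivariant ample line bundle. We call $X$ mixed Tate if the motive $M^c(X)$ of \cite[Section 8]{T16} is. We write
\[
X\sim X'
\]
to mean that $X$ is mixed Tate if and only if $X'$ is.

\begin{proposition}[Totaro {\cite[Section 8]{T16}}]\label{totaro}
If $E$ is a principal $GL(n)$-bundle over a quotient stack $X$, then $E\sim X$.
\end{proposition}

By \cite{T16}, being mixed Tate is equivalent to the motivic K\"unneth property. It implies the \emph{Chow K\"unneth property}: $CH_*(X;R)\otimes_R CH_*(Y;R)\to CH_*(X\times Y;R)$ is bijective for all separated $Y$ of finite type. That in turn implies the \emph{weak Chow K\"unneth property}: $CH_*(X;R)\to CH_*(X_K;R)$ is onto for all fields $K\supset k$. Here $CH_*(X;R)=CH_*(X)\otimes R$.

For the negative result we need the usual description of rational characteristic classes.

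\begin{proposition}[Edidin--Graham {\cite[Section 3.2]{EG}}]\label{weyl}
Let $G$ be a connected reductive group with split maximal torus $T$ and Weyl group $\mathcal W$. Then $CH^*(BT)$ is the symmetric algebra on the character lattice of $T$, and restriction gives an isomorphism $CH^*(BG)\otimes\mathbb Q\cong(CH^*(BT)\otimes\mathbb Q)^{\mathcal W}$.
\end{proposition}

\subsection{Techniques}

\begin{lemma}\label{rules}
Let $X$ be a quotient stack.
\begin{enumerate}
\item[a)] If $Z\subset X$ is closed and two of $Z$, $X$, $X-Z$ are mixed Tate, then so is the third.
\item[b)] If $Y\to X$ is an affine bundle, or a Grassmann bundle $\Gr(r,E)$ of a vector bundle $E$ of rank $n\ge r$, then $Y\sim X$.
\item[c)] Let $Y\to X$ be representable, finite and flat, of constant degree invertible in $R$. If $Y$ is mixed Tate, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=[S/G]$ with $G\subset GL(N)$. The scheme $(S\times GL(N))/G$ is a principal $GL(N)$-bundle over $X$. Pulling everything back to it and applying Proposition \ref{totaro}, we may assume that $X$ is a scheme. Then a), c) and the affine case of b) follow from the properties listed above.

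For a Grassmann bundle, let $F\to X$ be the frame bundle of $E$. Then $F\times\Gr(r,n)$ is a principal $GL(n)$-bundle over $Y$, and its motive is a nonempty direct sum of twists and shifts of $M^c(F)$. Hence $Y\sim F\times\Gr(r,n)\sim F\sim X$.
\end{proof}

In particular, for a representation $V$ of $G$ and $1\le r\le\dim V$,
\begin{equation}\label{key}
BG\sim[\PP(V)/G]\sim[\Gr(r,V)/G].
\end{equation}

\begin{lemma}\label{groups}
\leavevmode
\begin{enumerate}
\item[a)] $BGL(n)$ and $BSL(n)$ are mixed Tate. For any $G$, we have $BG\sim B(\Gm\times G)\sim B(\mu_2\times G)$.
\item[b)] Let $P=U\rtimes L$. Suppose there are subgroups $U=U_0\supset\dots\supset U_m=1$, normal in $P$, such that each $U_i/U_{i+1}$ is a vector group on which $L$ acts linearly. Then $[Y/P]\sim[Y/L]$ for every quotient stack $[Y/P]$.
\end{enumerate}
\end{lemma}

Part b) applies to any parabolic subgroup $P$ of a connected reductive group, with Levi subgroup $L$ \cite[XXVI, 2.1]{SGA}.

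\begin{proof}
a) Apply Proposition \ref{totaro} to the $GL(n)$-bundle $\Spec k\to BGL(n)$, and to the $\Gm$-bundle $B(\ker\chi)\to BH$ given by a surjective character $\chi\colon H\to\Gm$. The characters needed are the determinant of $GL(n)$ and the characters $t$ and $t^2$ of $\Gm\times G$.

b) We argue as in \cite[Proposition 2.2]{TV}. Put $P_i=U_i\rtimes L$. On $P_i/P_{i+1}=U_i/U_{i+1}$, the group $U_i$ acts by translations and $L$ acts linearly. So $[Y/P_{i+1}]=[(Y\times P_i/P_{i+1})/P_i]$ is an affine bundle over $[Y/P_i]$, and Lemma \ref{rules}b) applies.
\end{proof}

In characteristic $2$ we consider only quadratic forms $q$ of odd dimension. Nondegeneracy then means that the radical of the polar form $b(x,y)=q(x+y)-q(x)-q(y)$ is a line on which $q\ne0$. The next lemma handles this characteristic for both $SO(q)$ and $G_2$.

\begin{lemma}\label{two}
Let $\operatorname{char}k=2$. Suppose that $G$ preserves a nondegenerate quadratic form on a representation $V$ of odd dimension at least $3$, with quadric $Q\subset\PP(V)$. If $[Q/G]$ is mixed Tate, then so is $BG$.
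\end{lemma}

\begin{proof}
The radical $V^\perp$ is a $G$-fixed point of $\PP(V)-Q$. Projection from it is an equivariant finite flat map $Q\to\PP(V/V^\perp)$ of degree $2$. Since $2$ is invertible in $R$, we conclude by Lemma \ref{rules}c) and \eqref{key}.
\end{proof}

\subsection{$Sp(2n)$, $O(q)$ and $SO(q)$}

The Chow rings of the split groups in this section are computed in \cite{T99,Field,MV}. We need only their orbits on lines.

\begin{proposition}\label{sp}
$BSp(2n)$ is mixed Tate over any field.
\end{proposition}

\begin{proof}
The group $Sp(2n)$ is transitive on $\PP^{2n-1}$. The stabilizer is a parabolic subgroup $P$ with Levi subgroup $\Gm\times Sp(2n-2)$. By \eqref{key} and Lemma \ref{groups}, $BSp(2n)\sim BP\sim BSp(2n-2)$. Finally, $Sp(0)$ is trivial.
\end{proof}

\begin{lemma}\label{quadric}
Let $q$ be a nondegenerate quadratic form on $V$, with quadric $Q\subset\PP(V)$.
\begin{enumerate}
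\item[a)] Up to isomorphism, $BO(q)$ depends only on $\dim q$. If $\operatorname{char}k\ne2$, then $BSO(q)$ depends only on $\dim q$ and on $\det q$ modulo squares.
\item[b)] Let $q$ be the orthogonal sum of a hyperbolic plane and a form $q'$. Then $[Q/O(q)]\sim BO(q')$. If $\operatorname{char}k\ne2$ and $\dim q'>0$, then also $[Q/SO(q)]\sim BSO(q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Two nondegenerate forms $q_1,q_2$ on $k^n$ become isometric over $\bar k$. So the scheme of isometries from $q_1$ to $q_2$ is a bitorsor, which identifies $BO(q_1)$ with $BO(q_2)$. If $\operatorname{char}k\neq2$ and $\det q_1=c^2\det q_2$ with $c\in k^\times$, then the isometries of determinant $c$ form a bitorsor for the special orthogonal groups. (Compare \cite[Remark 4.2]{MV}.)

b) Write $V=\langle e,f\rangle\perp V'$, where $e,f$ is a hyperbolic pair. Over $\bar k$, every nonzero isotropic vector belongs to a hyperbolic pair, whose orthogonal complement is isometric to $V'$. So $O(q)$ is transitive on $Q$. The vector group $V'$ embeds in $O(q)$, with $w\in V'$ acting by
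\[
e\mapsto e,\qquad f\mapsto f+w-q(w)e,\qquad x\mapsto x-b(x,w)e\quad(x\in V').
\]
It acts simply transitively on the isotropic vectors $f'$ with $b(e,f')=1$. Hence the stabilizer of the line $\langle e\rangle$ is $V'\rtimes(\Gm\times O(q'))$, and Lemma \ref{groups} applies. Under the extra hypotheses, $O(q')$ contains a reflection. Then $SO(q)$ is also transitive on $Q$, with stabilizer $V'\rtimes(\Gm\times SO(q'))$.
\end{proof}

\begin{proposition}\label{orth}
Let $q$ be a nondegenerate form of dimension $n$, with $n$ odd if $\operatorname{char}k=2$. Then $BO(q)$ is mixed Tate. If $n$ is odd, so is $BSO(q)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\le1$, the group $O(q)$ is trivial or $\mu_2$. Let $n\ge2$. By Lemma \ref{quadric} we may take $q$ split, and then $[Q/O(q)]$ is mixed Tate by induction. In characteristic $2$, Lemma \ref{two} completes the inductive step.

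Otherwise, $O(q)$ is transitive on $\PP(V)-Q$, and the stabilizer of a $k$-point $\ell$ is $\mu_2\times O(\ell^\perp)$. So $[(\PP(V)-Q)/O(q)]$ is mixed Tate by induction as well. Hence so are $[\PP(V)/O(q)]$ and $BO(q)$.

For odd $n$ we have $O(q)=\mu_2\times SO(q)$, so $BSO(q)\sim BO(q)$ by Lemma \ref{groups}a).
\end{proof}

\begin{proposition}\label{even}
Let $\operatorname{char}k\ne2$, let $q$ be nondegenerate of dimension $2n>0$, and put $\delta=(-1)^n\det q$.
\begin{enumerate}
\item[i)] If $\delta$ is a square, then $BSO(q)$ is mixed Tate.
\item[ii)] Otherwise, with $K=k(\sqrt\delta)$, the map $CH^n(BSO(q);R)\to CH^n(BSO(q)_K;R)$ is not onto.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{quadric}a), we may assume that $q$ is the sum of $n-1$ hyperbolic planes and $q_0=x^2-\delta y^2$. Put $G=SO(q)$.

i) If $n=1$, then $G=\Gm$. If $n>1$, then $[Q/G]$ is mixed Tate by Lemma \ref{quadric}b) and induction. The group $G$ is transitive on $\PP(V)-Q$, and the stabilizer of a $k$-point $\ell$ is isomorphic to $O(\ell^\perp)$. So $[(\PP(V)-Q)/G]$ is mixed Tate by Proposition \ref{orth}. Hence so are $[\PP(V)/G]$ and $BG$.

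ii) The maximal torus $T=\Gm^{n-1}\times SO(q_0)$ splits over $K$, so $CH^*(BT_K)=\ZZ[t_1,\dots,t_n]$. The nontrivial element $\sigma$ of $\operatorname{Gal}(K/k)$ fixes $t_1,\dots,t_{n-1}$ and sends $t_n$ to $-t_n$. Define
\[
\varphi\colon CH^n(BG_K)\longrightarrow\ZZ
\]
by restricting to $BT_K$ and taking the coefficient of the Euler class $t_1\cdots t_n$.

The Weyl group acts by permutations and even numbers of sign changes, so it fixes $t_1\cdots t_n$. Thus $\varphi\ne0$ by Proposition \ref{weyl}, and the image of $\varphi$ is isomorphic to $\ZZ$. A class defined over $k$ restricts to a $\sigma$-invariant polynomial, and $\sigma$ negates $t_1\cdots t_n$. So $\varphi$ vanishes on such classes. The cokernel of $CH^n(BG)\to CH^n(BG_K)$ therefore has a quotient isomorphic to $\ZZ$. Since tensoring is right exact, the cokernel with coefficients in $R$ has a quotient isomorphic to $R\ne0$.
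\end{proof}

\subsection{$G_2$}

Let $A=M_2(k)$, and let $\bar x$ denote the adjugate of a matrix $x$. The split octonion algebra is $C=A\oplus Au$, with product and norm
\[
(x+yu)(x'+y'u)=(xx'+\overline{y'}y)+(y'x+y\overline{x'})u,\qquad q(x+yu)=\det x-\det y.
\]
Its automorphism group scheme $G$ is the split group of type $G_2$ \cite[Theorem 25.14]{KMRT}. It preserves $q$ and the seven-dimensional space $V=\sltwo\oplus Au$ of elements of trace zero, on which $q$ is split and nondegenerate. Let $Q\subset\PP(V)$ be the quadric. The group $H=(SL(2)\times SL(2))/\mu_2$, which is the split $SO(4)$, embeds in $G$ by
\begin{equation}\label{action}
(a,c)\cdot(x+yu)=cxc^{-1}+(ayc^{-1})u.
\end{equation}

We need three classical facts. Since the stabilizers matter as schemes, we verify them at the end of the section.

\begin{lemma}\label{oct}
\leavevmode
\begin{enumerate}
\item[a)] $Q\cong G/P$, where $P$ is a parabolic subgroup with Levi subgroup $GL(2)$.
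\item[b)] If $\operatorname{char}k\ne2$, then $G$ is transitive on the quaternion subalgebras of $C$, and the stabilizer of $A$ is $H$.
\item[c)] If $\operatorname{char}k\ne2$ and $W=\langle x,y\rangle\subset V_{\bar k}$ is a nondegenerate plane, then $A(W)=\langle1,x,y,xy\rangle$ is a quaternion subalgebra depending only on $W$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{g2}
$BG_2$ is mixed Tate over any field.
\end{proposition}

\begin{proof}
The stack $[Q/G]=BP\sim BGL(2)$ is mixed Tate. By Lemma \ref{two}, this settles characteristic $2$.

Assume $\operatorname{char}k\ne2$. For $r=0,1,2$, let $X_r\subset\Gr(2,V)$ be the reduced locally closed subscheme of planes $W$ whose radical $W\cap W^\perp$ has dimension $r$. Both $X_2$ and $X_1\cup X_2$ are closed. By \eqref{key} and Lemma \ref{rules}a), it suffices to show that each $[X_r/G]$ is mixed Tate.

\medskip\noindent\emph{Degenerate planes.}
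Let $r=1$ or $2$. The radicals form an equivariant vector bundle of rank $r$ on $X_r$. Its projectivization is
\[
F_r=\{(\ell,W)\in Q\times X_r:\ \ell\subset W\subset\ell^\perp\}.
\]
Let $\ell_0\in Q$ be the point with stabilizer $P$. The planes between $\ell_0$ and $\ell_0^\perp$ form $\PP(\ell_0^\perp/\ell_0)=\PP^4$. Those in $X_2$ form the split quadric $Y_2\subset\PP^4$ of the induced form, and those in $X_1$ form $Y_1=\PP^4-Y_2$. So $F_r=G\times^PY_r$, both sides being reduced subschemes of $Q\times\Gr(2,V)$ with the same $\bar k$-points. Lemma \ref{rules}b), Lemma \ref{groups}b) and Proposition \ref{totaro} now give
\[
[X_r/G]\sim[F_r/G]=[Y_r/P]\sim[Y_r/GL(2)]\sim Y_r.
\]
The split quadric $Y_2$ and $\PP^4$ are paved by affine spaces. So $Y_2$ and $Y_1$ are mixed Tate.

\medskip\noindent\emph{Nondegenerate planes.}
By Lemma \ref{oct}c), $W\mapsto A(W)$ is an equivariant morphism $X_0\to\Gr(4,C)$. Since $X_0$ is reduced, Lemma \ref{oct}b) shows that it factors through the orbit $G/H$ of $A$. Over any base scheme, $A(W)=A$ if and only if $W\subset A\cap V=\sltwo$. So the fiber over $A$ is the variety of nondegenerate planes in $\sltwo$. Taking orthogonal complements identifies it with $\PP(\sltwo)-\Gamma$, where $\Gamma$ is the conic of nilpotent lines. Thus
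\[
[X_0/G]\cong[\PP(\sltwo)/H]-[\Gamma/H].
\]
The stack $[\PP(\sltwo)/H]\sim BH=BSO(4)$ is mixed Tate by Proposition \ref{even}i). By \eqref{action}, $\Gamma=H/P'$ with $P'=(SL(2)\times B)/\mu_2$, where $B\subset SL(2)$ is the upper triangular subgroup. This parabolic has Levi subgroup $(SL(2)\times\Gm)/\mu_2\cong GL(2)$, so $[\Gamma/H]\sim BGL(2)$ is mixed Tate. By Lemma \ref{rules}a), so is $[X_0/G]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oct}]
a) The diagonal matrices give a maximal torus of $H$, and so of $G$. Let $s,t$ be the standard weights of the two factors $SL(2)$. By \eqref{action}, the nonzero weights of $V$ are $\pm2t$ and $\pm t\pm s$. These are the short roots of $G$, and the long roots are $\pm2s$ and $\pm3t\pm s$.

Put $\beta=2t$, and let $P$ be the parabolic subgroup defined by the coroot $\beta^\vee$. Its Levi subgroup has roots $\pm2s$ and equals $(SL(2)\times\Gm)/\mu_2\cong GL(2)$. Its unipotent radical has the five roots $\alpha=2t,\ t\pm s,\ 3t\pm s$. The isotropic vector $v=E_{12}\in\sltwo$ spans the highest $\beta^\vee$-weight space of $V$. So $P$ fixes $\langle v\rangle$, and we get a map $G/P\to Q$ of smooth connected projective fivefolds.

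Let $e_{\pm\alpha}$ be Chevalley root vectors. For the four roots $\alpha\ne\beta$ in the list, $\langle\beta,\alpha^\vee\rangle=1$, so $e_\alpha e_{-\alpha}v=v$. Also $e_{-\beta}v=[E_{21},E_{12}]\ne0$. In every characteristic, then, the five vectors $e_{-\alpha}v$ are nonzero, and they have distinct weights different from $\beta$. So $G/P\to Q$ is \'etale, hence onto. The stabilizer of $\langle v\rangle$ is therefore a smooth subgroup containing $P$, of the same dimension. It is parabolic, hence connected, hence equal to $P$.

b) Quaternion algebras over $\bar k$ are isomorphic, and an isomorphism between composition subalgebras extends to an automorphism of the octonions \cite[Section 1.7]{SV}. This gives transitivity. Now let $g$ be a point of $G$, with values in any $k$-algebra, that preserves $A$. Locally in the fppf topology, $g$ acts on $A$ as conjugation by some $c\in SL(2)$. It preserves $A^\perp=Au$ and $q$, so $g(u)=pu$ with $\det p=1$. Since $A$ and $u$ generate $C$, the element $g$ is given by \eqref{action} with $a=pc$.

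c) The elements $x^2$, $y^2$ and $xy+yx$ are scalars, so the span does not depend on the basis of $W$. Take an orthogonal basis. Then $\langle1,x\rangle$ is a composition subalgebra and $y$ is an anisotropic vector orthogonal to it. So $A(W)$ is its Cayley--Dickson double, a quaternion algebra \cite[Section 1.5]{SV}.
\end{proof}

Lemma \ref{groups}a) and Propositions \ref{sp}, \ref{orth}, \ref{even} and \ref{g2} together prove the theorem.

\end{document}
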